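# The Kontsevich matrix model with arbitrary potential: solution in all genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Hermitian matrix model with action $\operatorname{Tr}(E\Phi^2+P(\Phi))$ in every genus, for every polynomial $P$ and every positive matrix $E$, in its perturbative phase. We construct an explicit rational spectral curve with an involution. Equivariant topological recursion on this curve computes all cumulants of traces of $\Phi$, and its $x$-$y$ dual computes all derivatives of the free energy with respect to $E$. For the quartic potential we prove the all-genus conjecture of Hock, Lindner and Wulkenhaar, and the blobbed topological recursion conjecture of Branahl, Hock and Wulkenhaar. For odd potentials we obtain a topological recursion for Kontsevich's generating series of combinatorial cycles.

## 1. Introduction

Let $E=\operatorname{diag}(E_1,\dots,E_N)$ be positive and let $P(m)=\sum_{k\ge1}p_km^k$ be a polynomial. We study the integral over Hermitian matrices

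$$Z(E)=\int e^{-\frac1\hbar\operatorname{Tr}(E\Phi^2+P(\Phi))}\,d\Phi, \tag{1}$$

expanded in the couplings $p_k$. It differs from the generalised Kontsevich model solved in [BCEG], where the external matrix couples linearly.

**Previous results.**

- For scalar $E$, and for cubic $P$, the model obeys topological recursion [EO]. The cubic case is Kontsevich's model [K].
- For odd $P$, $\log Z$ generates the integrals of $\psi$-classes over the combinatorial cycles of moduli space [K]. Individual coefficients can be reduced to ordinary intersection numbers [DIZ, Mo].
- For quartic $P$, the matrix form of the Grosse–Wulkenhaar model, the planar solution was found in [GHW, SW]. Blobbed topological recursion was conjectured in [BHW] and established for $g\le1$ in [HW1, HW2]. Hock, Lindner and Wulkenhaar [HLW, §6.2] conjectured that in all genera the solution is $x$-$y$ dual to a $\mathbb Z/2$-equivariant recursion, and checked this for $g\le1$.
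- For general $P$, there is a Pfaffian formula and BKP integrability [BW], and a Fock space duality relative to an implicitly defined curve [HLW, §4]. The curve itself was not determined. Whether equivariant recursion governs higher even potentials is asked in [HLW, §6.3].

**New results.** Theorem A solves the model for arbitrary $P$. Theorem B proves the conjecture of [HLW]. Theorem C gives a second recursion, which answers the question on even potentials and applies to the combinatorial cycles. Corollary D contains the conjecture of [BHW].

All statements concern the coefficients of the genus expansion, each of which is a convergent series. We make no claim about summing over the genus or about renormalised limits.

**Method.** In the variable $S=\Phi^2$ the matrix $E$ couples linearly, but this change of variables is singular at $\Phi=0$. A linear term in $P$ moves the saddle point away from $0$ and separates the eigenspaces of $E$. The model then splits into blocks with an analytic two-body interaction, and their loop equations glue into a rational curve. The linear term is removed at the end by analyticity. Derivatives in $E$ come from extra blocks whose size is continued to zero.

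## 2. Statement of the results

### 2.1 Observables

Up to a constant, Wick's theorem gives

$$\log Z=\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}\sum_{i_1,\dots,i_n}F_{g,n}(E_{i_1},\dots,E_{i_n}). \tag{2}$$

Here $F_{g,n}(E_1,\dots,E_n)$ is a sum over connected ribbon graphs of genus $g$ with $n$ labelled faces. A graph has weight $1/|\mathrm{Aut}|$, times $-kp_k$ for each $k$-valent vertex, times $1/(E_i+E_j)$ for each edge between faces $i$ and $j$. In addition, $F_{0,2}$ contains the Gaussian term $-\log(E_1+E_2)$.

Let $E$ have distinct eigenvalues $e_1,\dots,e_\ell$ with multiplicities $N_a=t_a/\hbar$. We allow $\ell=0$. The cumulants of traces expand as

$$\langle\operatorname{Tr}\Phi^{k_1};\dots;\operatorname{Tr}\Phi^{k_n}\rangle=\sum_g\hbar^{2g-2+n}C_g(k_1,\dots,k_n).$$

The derivatives of $\log Z$ with respect to $n$ different entries $E_i$ are encoded by

$$G_{g,n}(Y_1,\dots,Y_n)=\sum_{k\ge0}\frac1{k!}\sum_{a_1,\dots,a_k}t_{a_1}\cdots t_{a_k}\,F_{g,n+k}(Y_1,\dots,Y_n,e_{a_1},\dots,e_{a_k}),$$

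$$\varpi_{g,n}=(-1)^nd_1\cdots d_nG_{g,n}+\delta_{g,0}\delta_{n,2}\frac{dY_1dY_2}{(Y_1-Y_2)^2}.$$

These are the differentials $\varpi^\vee_{g,n}$ of [HLW, §4.1], introduced for quartic $P$ in [BHW].

Fix the $e_a$, bounds on $\deg P$ and on the $|t_a|$, and a closed disc $\mathcal U$ in the open right half-plane with the $e_a$ in its interior. The number of rooted maps of fixed genus with $k$ edges is $O(13^k)$ [BC]. Hence all $C_g$ and $G_{g,n}$ are holomorphic for $Y_i$ near $\mathcal U$ and $p$ in one small polydisc. **Throughout, $p$ lies in such a sufficiently small polydisc.**

### 2.2 Recursion and duality

A form is *odd* if pull-back by $z\mapsto-z$ changes its sign. Put

$$B(z,z')=\frac{dz\,dz'}{(z-z')^2}+\frac{dz\,dz'}{(z+z')^2}.$$

Let $x,y$ be rational functions. Suppose that the zeros $\beta$ of $dx$ in $\mathbb C^*$ are simple and that $dy$ is finite and nonzero there. Let $\sigma$ be the local involution of $x$ at $\beta$. Set $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. For a list $I$ of $n$ variables, set

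$$\mathcal Q_{g,n}(z,I)=\omega_{g-1,n+2}(z,\sigma z,I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\sigma z,I_2).$$

Let $\mathcal Q'_{g,n}$ omit the terms containing $\omega_{0,1}$. The recursion $\mathrm{TR}(x,y)$ is

$$\omega_{g,n+1}(z_0,I)=\sum_{\beta\in\mathbb C^*}\operatorname*{Res}_{z=\beta}\Big(\frac{dz_0}{z_0-z}-\frac{dz_0}{z_0-\sigma z}\Big)\frac{\mathcal Q'_{g,n}(z,I)}{2\,(y(z)-y(\sigma z))\,dx(z)}. \tag{3}$$

In all our applications, after adding a polynomial in $x$ to $y$, one of $x,y$ is even and the other is odd. Then (3) is the $\mathbb Z/2$-equivariant recursion of [GKL], normalised as in [HLW, §5.2], with no contribution from the fixed points $0,\infty$.

By induction, all forms other than $\omega_{0,1}$ are odd in each variable. Combining the residues at $\pm\beta$ turns (3) into ordinary topological recursion with bidifferential $B$, on a neighbourhood of half of the points $\beta$. Therefore the forms are symmetric and satisfy the *loop equations* [EO, BEO]: near each $\beta$,

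$$\omega_{g,n+1}(z,I)+\omega_{g,n+1}(\sigma z,I)\quad\text{and}\quad \mathcal Q_{g,n}(z,I) \tag{4}$$

are pull-backs by $x$ of holomorphic differentials. Conversely, (4) forces the principal parts at $\beta$ to be those in (3).

A *system* is a family of symmetric meromorphic forms $\omega_{g,n}$, $(g,n)\ne(0,1)$, with no poles on the diagonals except for the term $dz\,dz'/(z-z')^2$ in $\omega_{0,2}$. Its *$(x,y)$-dual* is defined as follows.

Put $\omega_{0,1}=y\,dx$. Let $\gamma_i$ be the infinitesimal path through $z_i$ along which $x$ runs from $x_i-u_i\hbar/2$ to $x_i+u_i\hbar/2$. Define $\mathbb W_J$ by the following identities, where $\pi$ runs over the set partitions of $I$:

$$\sum_{\pi}\prod_{J\in\pi}\mathbb W_J=\prod_{i\in I}\frac{e^{-u_iy_i}}{u_i\hbar}\;\exp\sum_{g\ge0,\,k\ge1}\frac{\hbar^{2g-2+k}}{k!}\sum_{i_1,\dots,i_k\in I}\int_{\gamma_{i_1}}\!\!\cdots\!\int_{\gamma_{i_k}}\omega_{g,k}. \tag{5}$$

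When both integrations of $\omega_{0,2}$ are over the same path, $dx\,dx'/(x-x')^2$ is first subtracted. Then

$$\omega^\vee_{g,n}=(-1)^n[\hbar^{2g-2+n}]\,\mathcal D_1\cdots\mathcal D_n\mathbb W_{\{1,\dots,n\}},\qquad \mathcal D F=\sum_{r\ge0}\Big(-d\frac1{dy}\Big)^r[u^r]F\,dx. \tag{6}$$

This is a finite expression. Expanding the exponential in (5) gives the graph sum of [ABDKS1] and [HLW, §2.1].

### 2.3 The spectral curve

Write $P(m)=V(m^2)+P_-(m)$ with $P_-$ odd. Let $[f]_c$ denote the principal part of $f$ at $z=c$. For parameters $\alpha,\varepsilon_a,r_a$ define

$$x(z)=\frac{\alpha^2}{z^2}+\sum_{a=1}^\ell r_a\Big(\frac1{\varepsilon_a-z}+\frac1{\varepsilon_a+z}\Big), \tag{7}$$

$$Y(z)=z-p_2-2\sum_{a=1}^\ell\big[V'(x)\big]_{-\varepsilon_a}-\Big[\frac{P'(m)}{2m}\Big]_0. \tag{8}$$

Here $m(z)=\sqrt{x(z)}=\alpha/z+O(z)$ near $z=0$. The parameters are fixed by

$$Y(\varepsilon_a)=e_a,\qquad r_aY'(\varepsilon_a)=t_a,\qquad \big(2mY+P'(m)\big)\big|_{z=0}=0. \tag{9}$$

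Call the curve *regular* if $\alpha\prod_a t_a\ne0$ and $dx$ has $4\ell$ simple zeros in $\mathbb C^*$, none of which is a zero of $dY$.

**Lemma 1.**

1. The function $y=Y+V'(x)$ is odd.
2. Formulas (8) and (9) extend polynomially to $\alpha=0$. The system (9) has a unique holomorphic solution with $(\alpha,\varepsilon_a,r_a)=(0,e_a,t_a)$ at $p=0$. If $P$ is even, then $\alpha=0$.
3. If $P_0$ is not even and $\ell\ge1$, then for generic $t$ the curve of $P=\lambda P_0$ is regular for all small $\lambda\neq0$.

In particular, the non-regular parameters form a proper analytic subset.

### 2.4 The theorems

**Theorem A (arbitrary potential).** *Suppose the curve (7)–(9) is regular, and let $\omega_{g,n}$ be given by $\mathrm{TR}(x,Y)$.*

*(a) For all $g\ge0$, $n\ge1$ and $k_i\ge1$,*

$$C_g(k_1,\dots,k_n)=\mathcal R_{k_1}\cdots\mathcal R_{k_n}\,\omega_{g,n},\qquad 
\mathcal R_k=\begin{cases}\ \ \sum_a\operatorname{Res}_{z=\varepsilon_a}x(z)^{k/2},&k\text{ even},\\[2pt] -\frac12\operatorname{Res}_{z=0}m(z)^k,&k\text{ odd},\end{cases}$$

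*where $\mathcal R_{k_i}$ acts on the $i$-th variable.*

*(b) With $Y_i=Y(z_i)$, the system $\varpi_{g,n}$ is the $(x,Y)$-dual of $\omega_{g,n}$. In particular $\varpi_{0,2}=B$ for every $P$. Moreover,*

$$\varpi_{0,1}=\Big(x+\sum_a\frac{t_a}{Y-e_a}\Big)dY.$$

Since $C_g$ and $G_{g,n}$ are holomorphic in $(p,t)$, their values at non-regular parameters are the limits of these formulas. Even potentials are never regular, and the next two theorems treat them directly.

For $P=\lambda m^4/4$, formula (8) gives the function of [GHW, SW]:

$$Y(z)=R(z):=z-\lambda\sum_a\frac{r_a}{z+\varepsilon_a}.$$

Put $\hat x(z)=(R(z)-R(-z))/\lambda$. If $\lambda\prod_a t_a\ne0$, then $d\hat x$ has $4\ell$ simple zeros. They lie near the points $\pm\varepsilon_a$, and $R'$ is close to $\pm1$ there.

**Theorem B (the conjecture of [HLW]).** *Let $P=\lambda m^4/4$ and $\lambda\prod_a t_a\ne0$. In all genera, the system $\varpi_{g,n}$ is the $(\hat x,R)$-dual of $\mathrm{TR}(\hat x,R)$.*

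In [HLW] the function $-\hat x$ is used. This multiplies the forms by $(-1)^n$, in agreement with their convention $\omega^\vee_{g,n}=(-1)^n\varpi^\vee_{g,n}$.

**Theorem C (recursion on the odd function).** *Let $y=Y+V'(x)$. Suppose that all $t_a\ne0$, that the zeros of $dy$ are simple, and that $dx$ is finite and nonzero at each of them. Let $\eta_{g,n}$ be given by $\mathrm{TR}(y,x)$.*

1. *If the curve is regular, then $\eta$ is the $(x,y)$-dual of the system $\omega$ of Theorem A.*
2. *If the curve is regular and $P$ is odd, then $\varpi_{g,n}=\eta_{g,n}$ for $(g,n)\neq(0,1)$.*
3. *If $P$ is even and $\ell\ge1$, define $\omega$ as the $(y,x)$-dual of $\eta$, with $\omega_{0,1}=Y\,dx$. Then A(b) holds, and A(a) holds for even $k_i$.*

**Corollary D (blobbed recursion).** *In the setting of Theorem A, B or C(3), the $\varpi_{g,n}$ are rational in the $z_i$. With $x\,dY$ as $(0,1)$ form, they satisfy the loop equations for the covering $Y$ at every simple zero of $dY$ in $\mathbb C^*$ where $dx$ is finite and nonzero.*

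For quartic $P$ this covers all zeros of $dR$, which is the conjecture of [BHW].

**The case $\ell=0$.** Here $G_{g,n}=F_{g,n}$, $\alpha=-p_1/2$ and $m=\alpha/z$. For $p_1\neq0$ the curve is

$$x=m^2,\qquad Y=-\frac{P'(m)}{2m},\qquad B=B(m,m').$$

The sum in (3) is empty, so Theorem A(b) is a closed formula for $d_1\cdots d_nF_{g,n}$, for arbitrary vertex degrees.

For generic odd $P$ and $2g-2+n>0$, Theorem C(2) says that $(-1)^nd_1\cdots d_nF_{g,n}$ is computed by $\mathrm{TR}(-P'(m)/2m,\;m^2)$. Letting $p_1\to0$ at fixed $Y_i$ gives Kontsevich's series for the combinatorial cycles.

As a check on signs, take $\ell=0$ in Theorem B. Then $\hat x=2z/\lambda$ and $R=z$, and (6) gives $\varpi_{1,1}=d(\lambda/16z^2)$. The unique graph gives $F_{1,1}=-\lambda/16E^2$, in agreement.

## 3. Proof of Lemma 1

The function $V'(x)$ is even and equals $p_2$ at $z=\infty$. Its partial fraction expansion gives

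$$y=z+\sum_a\Big([V'(x)]_{\varepsilon_a}-[V'(x)]_{-\varepsilon_a}\Big)-\Big[\frac{P_-'(m)}{2m}\Big]_0, \tag{10}$$

which is odd.

Write $x=\alpha^2/z^2+\xi(z)$. Near $0$,

$$m^{k-2}=\sum_{j\ge0}\binom{k/2-1}{j}\Big(\frac\alpha z\Big)^{k-2-2j}\xi^j .$$

The principal part is a combination of terms $\alpha^jz^{-i}$ with $1\le i\le j$. The coefficient of $z^1$ has at most a simple pole in $\alpha$.

The function $Y+P'(m)/2m=y+P_-'(m)/2m$ is odd and regular at $0$. So the last equation of (9) reads

$$2\alpha\,[z^1]\big(Y+P'(m)/2m\big)=0,$$

and its left side is polynomial in $\alpha$. At $p=0$ the system (9) is $\varepsilon_a=e_a$, $r_a=t_a$, $2\alpha=0$, so the implicit function theorem applies.

At $\alpha=0$ the left side of the last equation equals

$$\sum_{k\ge0}(2k+1)\,p_{2k+1}\binom{k-1/2}{k}\xi(0)^k .$$

For even $P$ this vanishes, so $\alpha=0$. In the setting of (3) it does not vanish for generic $t$, so $\alpha\ne0$.

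For generic $t$, the function $\xi'$ has a simple zero at $0$ and $4\ell-4$ simple zeros in $\mathbb C^*$; to see this, take $|t_\ell|\ll\dots\ll|t_1|$. For small $\lambda\ne0$, the equation $z^3\xi'=2\alpha^2$ therefore has $4\ell$ simple roots, four of them with $|z|\asymp|\alpha|^{1/2}$. By the description of the principal part above, $Y'=1+O(\lambda)$ at all of these roots. ∎

## 4. The matrix Laplace transform is $x$-$y$ duality

From now on, an integral means its formal Laplace expansion at a specified nondegenerate critical point. We normalise by $\int e^{-\operatorname{Tr}S^2/2\hbar}dS=1$. Such integrals obey Fubini's theorem, change of variables and integration by parts.

After the leading factor is removed, each coefficient in $\hbar$ is a rational function of finitely many Taylor coefficients of the integrand. An identity between such integrals can therefore be checked on an open set of real data.

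For matrices with eigenvalues $a_i$ and $a'_j$, put $\rho(A,A')=\prod_{i,j}(a_i-a'_j)$.

**Lemma 2 (splitting into blocks).** *Let $h$ be holomorphic with $h'$ injective. Let $f$ be a conjugation-invariant holomorphic function, or a power series in $\hbar$ of such functions. Let $E=\bigoplus_aE^{(a)}$ be diagonal, with blocks having disjoint spectra. Expanding at $S=(h')^{-1}(E)$,*

$$\int e^{\frac1\hbar\operatorname{Tr}(h(S)-ES)}f(S)\,dS=\int f\Big(\bigoplus_aS_a\Big)\prod_{a<b}\frac{\rho(S_a,S_b)}{\rho(-E^{(a)},-E^{(b)})}\prod_ae^{\frac1\hbar\operatorname{Tr}(h(S_a)-E^{(a)}S_a)}dS_a .$$

*Proof.* By continuity we may assume that $E$ has simple spectrum. It then suffices to treat blocks of size one, since that case can be applied both to $S$ and to each $S_a$.

Take real data with $h''<0$, saddle points $s_1^0<\dots<s_N^0$, and $E_1>\dots>E_N$. Insert a smooth cutoff confining the ordered eigenvalues $s_i$ of $S$ to small neighbourhoods of the $s_i^0$. By the rearrangement inequality, the exponent is maximal only at $S=\operatorname{diag}(s_i^0)$. The formal integral is thus the asymptotic expansion of a convergent one.

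The Harish-Chandra–Itzykson–Zuber formula [IZ] turns this integral into a constant times

$$\int f\,\prod_{i<j}\frac{s_i-s_j}{E_j-E_i}\,\det\big(e^{-E_is_j/\hbar}\big)\prod_ie^{h(s_i)/\hbar}ds_i .$$

All terms of the determinant other than the diagonal one are exponentially smaller. The constant is $1$, because in the matrix integral the entries $S_{ij},S_{ji}$ contribute the leading Gaussian factor $(s^0_i-s^0_j)/(E_j-E_i)$. ∎

The next lemma is a replica formula in the spirit of [BH]. The use of the Toda equation at size zero follows [SV].

**Lemma 3 (a block of size zero).** *Let $h,f$ be holomorphic functions of one variable, with $h''\ne0$, and put $y=h'(x)$. Consider the integral over $\kappa\times\kappa$ matrices*

$$I_\kappa(y)=\int\exp\operatorname{Tr}\Big(\frac{h(S)-yS}{\hbar}+f(S)\Big)dS,$$

*expanded at $S=x\cdot1$. With $\gamma$ and $\mathcal D$ as in (5) and (6),*

$$d\,\partial_\kappa I_\kappa\big|_{\kappa=0}=-\frac{x\,dy}{\hbar}+\mathcal D\Big(\frac{A}{u\hbar}\Big),\qquad A=\exp\Big(\frac1\hbar\int_\gamma dh-uy+\int_\gamma df\Big). \tag{11}$$

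*Proof.* The Feynman expansion reads

$$\log I_\kappa=\kappa\Big(\frac{h(x)-xy}\hbar+f(x)\Big)-\frac{\kappa^2}2\log(-h''(x))+\sum_{j\ge1}\hbar^jc_j(\kappa),$$

where the $c_j$ are polynomials with $c_j(0)=0$. This defines $I_\kappa$ for all $\kappa$, and $I_0=1$.

For integers $\kappa\ge1$, the integral $I_\kappa$ is a Hankel determinant of moments divided by its Gaussian value. The Desnanot–Jacobi identity gives the Toda equation

$$\hbar\,\partial_y^2\log I_\kappa=\kappa\,I_{\kappa+1}I_{\kappa-1}/I_\kappa^2 .$$

At each order in $\hbar$ this is a polynomial identity in $\kappa$. Hence

$$\hbar\,\partial_y^2\partial_\kappa I_\kappa\big|_{\kappa=0}=I_1I_{-1}.$$

The substitution $(\kappa,\hbar,f)\mapsto(-\kappa,-\hbar,-f)$ multiplies the weight of a ribbon graph by $-1$ for each vertex, edge and face. By Euler's formula it fixes $I_\kappa$. Thus $I_1I_{-1}$ is the double integral of

$$\exp\Big(\frac{h(s_1)-h(s_2)-y(s_1-s_2)}\hbar+f(s_1)-f(s_2)\Big),$$

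normalised to have leading term $-1/h''(x)$.

Use the coordinates $v=s_1-s_2$ and $\tilde y=h'(\frac{s_1+s_2}2)$. The integrand becomes $e^{v(\tilde y-y)/\hbar}A$, with $A$ evaluated at $\tilde y$ and $u=v/\hbar$. The Jacobian is $dx/dy$ at $\tilde y$. Integration by parts replaces each $u$ by $-\partial_{\tilde y}$, so

$$I_1I_{-1}=-\sum_{r\ge0}(-\partial_y)^r[u^r]\Big(A\,\frac{dx}{dy}\Big).$$

Since $[u^0]A=1$, the two sides of (11), divided by $dy$, have the same $y$-derivative.

They agree at order $\hbar^{-1}$. At each higher order their difference is a universal polynomial in $1/h''$, $h''',h^{(4)},\dots$ and $f',f'',\dots$ with zero total derivative. It is therefore a numerical constant. It vanishes for quadratic $h$ and $f=0$, so it is zero. ∎

Differentiating (11) with respect to $f$ gives a rule for any amplitude that is a function of traces. The operation $d\,\partial_\kappa|_{\kappa=0}$ produces two terms:

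- the first sets all traces to zero and multiplies by $-x\,dy/\hbar$;
- the second replaces each $\operatorname{Tr}\varphi(S)$, including $\operatorname{Tr}h(S)$, by $\int_\gamma d\varphi$, multiplies by $e^{-uy}/(u\hbar)$, and applies $\mathcal D$.

Now let $H=(H_{g,n})_{g\ge0,n\ge1}$ be symmetric holomorphic functions on powers of an open set on which $y=H_{0,1}'(x)$ is injective. For $S$ with eigenvalues $s_i$, put

$$\Psi_H(S)=\exp\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{i_1,\dots,i_n}H_{g,n}(s_{i_1},\dots,s_{i_n}).$$

The *system of $H$* is $\omega_{g,n}=d_1\cdots d_nH_{g,n}+\delta_{g,0}\delta_{n,2}\,dx_1dx_2/(x_1-x_2)^2$. Define $H^\vee$ by

$$\int e^{-\operatorname{Tr}ES/\hbar}\,\Psi_H(S)\,dS=\Psi_{H^\vee}(E). \tag{12}$$

The left side has this form by the usual Feynman expansion. Draw a vertex from $H_{g,k}$ as a surface of genus $g$ with $k$ boundary components. A connected diagram of total genus $g$ with $n$ index loops then carries $\hbar^{2g-2+n}$.

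**Proposition 4.** *We have $dH^\vee_{0,1}=-x\,dy$, and the $(x,y)$-dual of the system of $H$ is*

$$\omega^\vee_{g,n}=(-1)^nd_1\cdots d_nH^\vee_{g,n}+\delta_{g,0}\delta_{n,2}\frac{dy_1dy_2}{(y_1-y_2)^2}.$$

For KP tau functions, the interpretation of the duality as an integral transform is due to [KM, ABDKS3]. Here no integrability is assumed.

*Proof.* Take $E=\bigoplus_{b=1}^ny_b1_{\kappa_b}$ with distinct $y_b$. By Lemma 2,

$$\mathcal Z:=\Psi_{H^\vee}(E)\prod_{b<c}(y_c-y_b)^{\kappa_b\kappa_c}=\int\Psi_H\Big(\bigoplus_bS_b\Big)\prod_{b<c}\rho(S_b,S_c)\prod_be^{-y_b\operatorname{Tr}S_b/\hbar}dS_b .$$

The factor $\rho(S_b,S_c)$ adds $\log(s-s')$ to $H_{0,2}$ between different blocks, but not within a block. This matches the subtraction convention in (5).

Apply the rule above in each block of a subset $I$, with $\kappa_b=0$ for $b\notin I$. We get

$$\prod_{b\in I}(d_b\partial_{\kappa_b})\,\mathcal Z\Big|_{\kappa=0}=\sum_{I'\subset I}\ \prod_{b\in I\setminus I'}\Big(-\frac{x_b\,dy_b}\hbar\Big)\prod_{b\in I'}\mathcal D_b\ \sum_{\pi}\prod_{J\in\pi}\mathbb W_J,$$

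where $\pi$ runs over the set partitions of $I'$. Moment–cumulant inversion gives

$$\prod_{b=1}^n(d_b\partial_{\kappa_b})\log\mathcal Z\Big|_{\kappa=0}=\mathcal D_1\cdots\mathcal D_n\mathbb W_{\{1,\dots,n\}}-\delta_{n,1}\frac{x_1\,dy_1}\hbar .$$

By the definition of $\mathcal Z$, the left side is $d_1\cdots d_n$ applied to $\sum_g\hbar^{2g-2+n}H^\vee_{g,n}+\delta_{n,2}\log(y_2-y_1)$. Comparison with (6) completes the proof. ∎

## 5. The block model obeys the recursion

### 5.1 Two representations of $Z$

Let $\nu\in\{1,2\}$ and write $s=m^\nu$ and $S=M^\nu$. For a polynomial $U(m)$, consider

$$\tilde Z(E)=\int e^{-\frac1\hbar\operatorname{Tr}(ES+U(M))}\prod_{i,j}(m_i+m_j)^{-\nu/2}\,dS, \tag{13}$$

where the $m_i$ are the eigenvalues of $M$. We treat two cases together.

**Case I: $\nu=2$, $U=P$, $p_1\neq0$.** Expand (1) at its saddle point near $0$, given by $2E_im_i+P'(m_i)=0$. The coefficients of this expansion are holomorphic in $p$, and by translation invariance their Taylor series reproduce (2). At the saddle point $m_i+m_j\ne0$, so we may substitute $S=\Phi^2$. The Jacobian is $dS=\prod_{i,j}(m_i+m_j)\,d\Phi$. Hence $Z=\tilde Z$.

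**Case II: $\nu=1$, $U=-\lambda m^2/4$, $\lambda\ne0$.** For $P=\lambda m^4/4$, use the Hubbard–Stratonovich identity

$$e^{-\lambda\operatorname{Tr}\Phi^4/4\hbar}\propto\int e^{\operatorname{Tr}(A^2/\lambda-A\Phi^2)/\hbar}dA .$$

Integrate out $\Phi$ and put $E+A=\lambda S/2$. This gives $Z=c^{N^2}e^{\operatorname{Tr}E^2/\lambda\hbar}\tilde Z$, with $c$ depending only on $\lambda$. In Case II, throughout Sections 5 and 6, the letter $x$ denotes

$$\hat x=\frac{2z}\lambda+\sum_ar_a\Big(\frac1{\varepsilon_a-z}-\frac1{\varepsilon_a+z}\Big).$$

Fix $p$ and put $t=\tau t^0$, with all $t^0_a\ne0$. At $\tau=0$ the curve is, in both cases,

$$x=\mu^\nu,\qquad Y=-\frac{dU}{ds}\Big|_{m=\mu}.$$

Here $\mu(z)=-p_1/2z$ in Case I and $\mu(z)=2z/\lambda$ in Case II. Both $x$ and $Y$ are then injective near $\mathcal U$, so Lemma 2 applies with $h=-U$.

Let $s_a^0$ be the saddle point belonging to $e_a$. It is a simple zero of $e_a+dU/ds$. The corresponding $2\ell$ points $\pm m_a^0$ are distinct and nonzero.

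### 5.2 The sheets of the curve

Choose small closed discs $\Omega_a$ around $s^0_a$, on which $e_a+dU/ds$ has no other zero. Identify $\Omega_a$ with a neighbourhood of $m_a^0$ in the $m$-plane. Define:

- $\Sigma_0$, the $m$-sphere minus the interiors of all the sets $\pm\Omega_a$;
- $\Sigma_a$, for $1\le a\le\ell$, the $s$-sphere minus the interior of $\Omega_a$.

**Lemma 5.** *For small $\tau\ne0$ there are embeddings $\zeta_j:\Sigma_j\to\mathbb P^1$, $0\le j\le\ell$, with $x\circ\zeta_j=s$. They extend holomorphically in $\tau$ to $\tau=0$. The map $\zeta_0$ is odd, and $\zeta_a(\infty)=\varepsilon_a$.*

*The curves $\zeta_0(\partial\Omega_a)$ and $\zeta_a(\partial\Omega_a)$ bound an annulus $A_a$, which $x$ maps two-to-one onto $\Omega_a$. The form $dx$ has exactly $4\ell$ zeros in $\mathbb C^*$. They are simple, lie in the annuli $\pm A_a$, and are not zeros of $dY$.*

*Proof.* Outside fixed small discs around the points $\pm\varepsilon_a$, we have $x/\mu^\nu=1+O(\tau)$ uniformly, including at $0$ and $\infty$. So $m=x^{1/\nu}$ is a small odd perturbation of the Möbius map $\mu$. It has an inverse $\zeta_0$ on $\Sigma_0$.

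Consider the disc around $\varepsilon_a$ bounded by $\zeta_0(\partial\Omega_a)$. In it, $x$ has one simple pole, and $x$ maps its boundary once around $\partial\Omega_a$. By the argument principle, $x$ takes each value inside $\Omega_a$ twice and each value outside once. This gives $A_a$ and $\zeta_a$. Repeating the argument with a smaller disc extends $\zeta_a$ across the boundary. Since $\zeta_a$ is bounded, it is holomorphic at $\tau=0$.

Near $\varepsilon_a$, the function $x-r_a/(\varepsilon_a-z)$ is holomorphic and equals $\mu^\nu+O(\tau)$. So $x$ has two simple critical points at distance $\asymp|\tau|^{1/2}$ from $\varepsilon_a$. Their critical values tend to $s_a^0$, and $Y'$ is close to $1$ there. The symmetry $z\mapsto -z$ gives two more critical points near $-\varepsilon_a$, again with $dY\ne0$. By degree, there are no others in $\mathbb C^*$. ∎

Let $\omega_{g,n}$ be given by $\mathrm{TR}(x,Y)$, and let $\omega^{j_1\dots j_n}_{g,n}$ be its pull-back to $\Sigma_{j_1}\times\dots\times\Sigma_{j_n}$.

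The recursion is algebraic and symmetric in the critical points. Hence $\omega_{g,n}$ is rational in the $z_i$ and in $\alpha,\varepsilon_a,r_a,p_k$. For $2g-2+n>0$ and $\tau\neq0$, the pull-backs are holomorphic. They therefore have Laurent expansions in $\tau$, with finitely many negative powers and holomorphic coefficients. The same holds for $\omega_{0,1}$ and $\omega_{0,2}$ after their explicit poles are subtracted.

### 5.3 Currents

Apply Lemma 2 to (13) with the blocks $e_a1_{N_a}$. Expectations of invariant functions become expectations for the weight

$$\prod_{a<b}\rho(S_a,S_b)\prod_{i,j}(m_i+m_j)^{-\nu/2}\prod_ae^{-\frac1\hbar\operatorname{Tr}(e_aS_a+U(M_a))}dS_a . \tag{14}$$

Define random forms on $\Sigma_0$ and $\Sigma_a$, respectively, by

$$J^0=-\frac{dU}\hbar+\sum_{i=1}^Nd\log\frac{m-m_i}{m+m_i},\qquad J^a=\frac{e_a\,ds}\hbar-\sum_{i\in a}\frac{ds}{s-s_i}.$$

Here $i\in a$ means that $s_i$ is an eigenvalue of $S_a$. We shall use the identity

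$$\frac{m-m'}{m+m'}=\frac{s-s'}{(m+m')^\nu}. \tag{15}$$

Put $B^0=B(m,m')$ and $B^a=ds\,ds'/(s-s')^2$. Define $\tilde\omega$ by the genus expansion of the cumulants:

$$\langle J^{j_1};\dots;J^{j_n}\rangle+\delta_{n,2}\,\delta_{j_1j_2}B^{j_1}=\sum_g\hbar^{2g-2+n}\,\tilde\omega^{j_1\dots j_n}_{g,n}.$$

This expansion exists by the same Euler characteristic count as in (12). Each $\tilde\omega_{g,n}$ is a formal power series in $\tau$ whose coefficients are rational forms.

**Proposition 6.** *As Laurent series in $\tau$, we have $\omega^{j_1\dots j_n}_{g,n}=\tilde\omega^{j_1\dots j_n}_{g,n}$ for all $g$, $n$ and $j_1,\dots,j_n$.*

That analytic two-body interactions preserve topological recursion is an idea of [BEO]. The following argument also identifies the curve.

*Proof.* Put $\Delta=\omega-\tilde\omega$. All statements are understood coefficientwise in $\tau$. For differentials on $\partial\Omega_a$, the sign $\equiv$ means equality up to a differential extending holomorphically to $\Omega_a$.

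**Step 1: linear equations.** Call a tuple $(\phi^0,\dots,\phi^\ell)$ of holomorphic 1-forms on the $\Sigma_j$ *admissible* if $\phi^0$ is odd and $\phi^0+\phi^a\equiv0$ for each $a\geq1$. For an admissible tuple,

$$\phi^1=\dots=\phi^\ell=0\quad\Longrightarrow\quad\phi^0=0. \tag{16}$$

Indeed, $\phi^0$ then extends over all the sets $\pm\Omega_a$ to a holomorphic form on the sphere.

We claim that $\Delta_{g,n}$ is admissible in each variable, the others being fixed in the interiors of their sheets.

The relation $\phi^0+\phi^a\equiv0$ holds for $\omega$ by the linear loop equation on $A_a$. It holds for $\tilde\omega$ because the poles of $J^0+J^a$ in $\Omega_a$ cancel.

Oddness and holomorphy are clear if $2g-2+n>0$. For $(g,n)=(0,2)$, the terms $B^j$ cancel exactly the poles of $B$.

For $(g,n)=(0,1)$, the first two conditions in (9) give $Y=e_a-t_a/s+O(s^{-2})$ on $\Sigma_a$. This matches the singularity of $\tilde\omega^a_{0,1}$. It remains to see that $Y\,dx+dU$ is odd and holomorphic on $\Sigma_0$.

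- In Case I, this form equals $y\,dx+dP_-(m)$, so it is odd. It also equals $(2mY+P'(m))\,dm$. The bracket is finite at $z=\infty$, where $m=0$. It is even and vanishes at $z=0$ by (9), so it cancels the double pole of $dm$.
- In Case II, it equals $\frac12(R(z)+R(-z))\,d\hat x$. This is odd, and it is holomorphic at $\infty$ because $R(z)+R(-z)=O(z^{-2})$.

**Step 2: quadratic equations.** Let the variables $I$ lie in the interiors of $\Sigma_1,\dots,\Sigma_\ell$, and suppress their sheet labels. We claim that both $\omega$ and $\tilde\omega$ satisfy

$$\omega^{0a}_{g-1,n+2}(s,s,I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega^0_{g_1,|I_1|+1}(s,I_1)\,\omega^a_{g_2,|I_2|+1}(s,I_2)\equiv0 . \tag{17}$$

For $\omega$ this is the quadratic loop equation on $A_a$.

For $\tilde\omega$, put $w=\sum_{i\in a}(s-s_i)^{-1}$ and write $J^0=(w+L+e_a/\hbar)\,ds$. By (15), $L$ is holomorphic on $\Omega_a$. For $i\in a$, the value $L(s_i)$ is the logarithmic derivative of the density (14) with respect to $s_i$.

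The vector field $\delta S_a=(s-S_a)^{-1}$ has divergence $w^2$. For an invariant observable $\mathcal O$, integration by parts gives

$$\Big\langle\Big(w^2+\sum_{i\in a}\frac{L(s_i)}{s-s_i}\Big)\mathcal O+\sum_{i\in a}\frac{\partial_{s_i}\mathcal O}{s-s_i}\Big\rangle=0 .$$

We have $\sum_{i\in a}L(s_i)/(s-s_i)\equiv Lw$ and $J^0J^a\equiv-(w^2+Lw)\,ds^2$. Therefore

$$\langle J^0(s)J^a(s)\,\mathcal O\rangle\equiv\langle\nabla\mathcal O\rangle,\qquad\nabla=ds^2\sum_{i\in a}\frac{\partial_{s_i}}{s-s_i}.$$

The derivation $\nabla$ kills $J^b(s')$ for $b\ne0,a$, while

$$\nabla J^a(s')=-\sum_{i\in a}\frac{ds^2\,ds'}{(s-s_i)(s'-s_i)^2}\equiv-J^0(s)\,B^a(s,s').$$

Take $\mathcal O=\exp\sum_k\theta_kJ^{b_k}(s'_k)$ with all $b_k\ge1$, and divide by $\langle\mathcal O\rangle$. For the measure tilted by $\mathcal O$ we obtain

$$\langle J^0;J^a\rangle_\theta+\langle J^0\rangle_\theta\Big(\langle J^a\rangle_\theta+\sum_{k:\,b_k=a}\theta_kB^a(s,s_k')\Big)\equiv0 .$$

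The coefficient of $\theta_1\cdots\theta_n\hbar^{2g-2+n}$ is (17).

**Step 3: uniqueness.** We show $\Delta_{g,n+1}=0$ by induction on $2g+n$. Subtracting the two copies of (17) gives

$$\omega^0_{0,1}(s)\,\Delta^a_{g,n+1}(s,I)+\tilde\omega^a_{0,1}(s)\,\Delta^0_{g,n+1}(s,I)\equiv0 .$$

This also holds in the base case $g=n=0$.

Suppose that the tuple $(\Delta^j_{g,n+1}(\cdot,I))_j$ is nonzero. Let $(\phi^j)$ be its lowest nonzero coefficient in $\tau$. At $\tau=0$ we have $\omega^0_{0,1}=-dU$ and $\tilde\omega^a_{0,1}=e_a\,ds$. Since $\phi^0\equiv-\phi^a$, we get

$$\Big(e_a+\frac{dU}{ds}\Big)\phi^a\equiv0 .$$

So $\phi^a$ extends to the sphere with at most one pole, a simple one at $s_a^0$. By the residue theorem $\phi^a=0$. By (16) also $\phi^0=0$, a contradiction.

Thus $\Delta_{g,n+1}$ vanishes when the variables $I$ lie on $\Sigma_1,\dots,\Sigma_\ell$. Applying (16) to these variables one at a time removes this restriction. ∎

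## 6. Proofs of Theorems A and B

We first work in the setting of Section 5, with series in $\tau$.

**Traces.** In Case I, the definition of the currents gives

$$\operatorname{Tr}\Phi^k=\sum_a\operatorname*{Res}_{s=\infty}s^{k/2}J^a\quad(k\text{ even}),\qquad\operatorname{Tr}\Phi^k=-\frac12\operatorname*{Res}_{m=\infty}m^kJ^0\quad(k\text{ odd}).$$

The terms $B^j$ do not contribute to iterated residues, because the first residue leaves a polynomial form. Moreover $\zeta_a(\infty)=\varepsilon_a$ and $\zeta_0(\infty)=0$. Proposition 6 therefore gives A(a).

**Derivatives in $E$.** Add a diagonal block $E'$ whose eigenvalues lie near a point of $\mathcal U$ different from the $e_a$. Choose the $\Omega_a$ so small that the corresponding saddle points lie inside $\Sigma_0$. Apply Lemma 2 to $\tilde Z(E'\oplus E)$ with $\ell+1$ blocks.

By (15), the new block $S'$ multiplies the weight (14) by

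$$e^{-\operatorname{Tr}E'S'/\hbar}\prod_{k,l}(m_k'+m_l')^{-\nu/2}\;\exp\sum_k\Big(-\frac{U(m'_k)}\hbar+\sum_{i=1}^N\log\frac{m_k'-m_i}{m_k'+m_i}\Big).$$

The last bracket is a primitive of $J^0$ evaluated at $m'_k$. Integrate over the old blocks and expand in cumulants. This gives

$$\frac{\tilde Z(E'\oplus E)}{\tilde Z(E)}\prod_a\det(e_a-E')^{t_a/\hbar}=\int e^{-\operatorname{Tr}E'S'/\hbar}\,\Psi_H(S')\,dS'. \tag{18}$$

Here $H_{g,n}$ is the genus $g$ part of the $n$-th cumulant of that primitive, with $-\nu\log(m+m')$ added to $H_{0,2}$. By (15) and Proposition 6, the system of $H$ is $\tilde\omega^{0\dots0}_{g,n}=\omega^{0\dots0}_{g,n}$, and $dH_{0,1}=Y\,dx$.

Identity (18) is obtained first for integers $N_a$, with $t_a=\hbar N_a$. Translation invariance lets us expand its right side at the critical point of the full function $H_{0,1}$. The coefficients of its logarithm are polynomial in the $N_a$. Hence it holds with $t$ a formal variable independent of $\hbar$.

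By (2), $Z(E'\oplus E)/Z(E)=\Psi_G(E')$. So (18) says that $H^\vee_{g,n}=G_{g,n}$ up to constants, for $(g,n)\ne(0,1)$. In Case I it also gives

$$H^\vee_{0,1}=G_{0,1}+\sum_at_a\log(e_a-Y)+\text{const}.$$

At each order, Proposition 4 is an algebraic identity between Taylor coefficients, so it is valid over $\mathbb C[[\tau]]$. It yields A(b) in Case I and Theorem B in Case II.

**Removing the restrictions.** The matrix-model side of each identity is holomorphic in $(p,t)$ on the whole parameter domain. The other side is holomorphic on the regular locus; in Theorem B this locus is $\lambda\prod_a t_a\ne0$.

Consider a line $t=\tau t^0$ as in Section 5. The two sides have the same Laurent series at $\tau=0$, so they agree for small $\tau\neq0$. The non-regular points of the line are discrete, so the two sides agree at all its regular points.

These lines are dense in the parameter domain. By continuity the identities hold at every regular point, including those with $p_1=0$. ∎

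## 7. Proofs of Theorem C and Corollary D

We use three known properties of the duality (6). They were not needed for Theorems A and B. A system is *regular at $q$* if none of its forms has a pole along $z_i=q$.

- **(D1)** The dual of a system is a system with the same $\omega_{0,2}$. The $(y,x)$-dual inverts the $(x,y)$-dual [ABDKS1, §4].
- **(D2)** Suppose that, in a local coordinate $v$ at $q$, the forms $dx$ and $dy$ have orders $i-1$ and $j-1$, where $i=j=1$ or $i+j\le0$. Then a system is regular at $q$ if and only if its dual is [ABDKS2, §3.3].
- **(D3)** Let $q$ be a simple zero of $dx$ at which $dy$ is finite and nonzero. Then a system, with $\omega_{0,1}=y\,dx$, satisfies the loop equations at $q$ if and only if its dual is regular at $q$ [ABDKS1, §5], [ABDKS2, §§3–4].

These statements are local. They apply to our $B$ at every $q\in\mathbb C^*$, by restricting to small discs around $q$ and around generic values of the other variables. For the equivariant setting see also [HLW, §3.1] and [ABDKS4, App. B]. They do not apply at the fixed points $0$ and $\infty$, which we treat directly.

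**Proof of C(1).** Replacing $Y$ by $y$ does not change (3). Let $\eta'$ be the $(x,y)$-dual of $\omega$. Fix $(g,n)$ with $2g-2+n>0$, and regard $\eta'_{g,n}$ as a rational form in $z=z_1$, the other variables being generic.

*Diagonals and antidiagonals.* The substitution $(z,u_1)\mapsto(-z,-u_1)$ reflects and reverses $\gamma_1$. It fixes the exponentials in (5), so it changes the sign of $\mathbb W$. Since $y$ is odd, (6) shows that $\eta'_{g,n}$ is odd. By (D1) it has no pole at $z=z_j$, and hence none at $z=-z_j$.

*Points of $\mathbb C^*$.* By (D3), $\eta'$ is regular at the zeros of $dx$. By (D1) and (D3) with $x,y$ exchanged, it satisfies the loop equations at the zeros of $dy$. At all other points (D2) gives regularity. This includes $\pm\varepsilon_a$, where $i=-1$ and $j\le1$.

*The point $0$.* Here $x\sim\alpha^2z^{-2}$. Since $y$ is odd and $dy$ does not vanish at $0$, we have $y\sim cz^j$ with $j\le1$. Give $z$ and $dz$ degree $1$, and give $u=u_1$ degree $-j$.

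Replacing $u$ by $-d\frac1{dy}$ does not lower degrees. The operator $u\partial_x$ raises them by at least $2-j\ge1$. Consequently:

- the integral over $\gamma_1$ of a holomorphic form has degree at least $3-j$;
- the term $\hbar^{-1}\int_{\gamma_1}y\,dx-uy$ has degree at least $2(2-j)\geq3-j$;
- the subtracted double integral of $B$ over $\gamma_1$ also has degree at least $2(2-j)$.

So every term of the exponent in (5) involving $\gamma_1$ has degree at least $3-j$. The factor $dx/u$ has degree $j-2$, and $\mathcal D$ kills the bare term $1/u$. Thus $\eta'_{g,n}$ has degree at least $1$, which means that it is holomorphic at $0$.

*The point $\infty$.* For a regular curve, the Riemann–Hurwitz formula shows that $x$ has exactly a double zero at $\infty$. So $m=\sqrt x$ is an odd local coordinate there. The forms $y\,dx$, $B-B(m,m')$ and all higher $\omega_{g,k}$ are holomorphic at $m=0$.

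By (15), $\omega$ is therefore the system of a family

$$H_{g,k}=\tilde H_{g,k}-2\delta_{g,0}\delta_{k,2}\log(m_1+m_2),$$

with $\tilde H$ holomorphic at $m=0$ and $d\tilde H_{0,1}=y\,dx$. Write $h(m)=\tilde H_{0,1}$.

Apply Proposition 4 on a small disc close to $m=0$, and substitute $S=\Phi^2$. The Jacobian cancels the logarithmic term, so

$$\Psi_{H^\vee}(E)=\int e^{-\operatorname{Tr}E\Phi^2/\hbar}\,\Psi_{\tilde H}(\Phi)\,d\Phi,\qquad E_i=y(m_i)=\frac{h'(m_i)}{2m_i}.$$

Expand at $\Phi=\operatorname{diag}(m_i)$. The vertices are divided differences of the $\tilde H_{g,k}$, so they are holomorphic near $0$. The propagators are

$$\hbar\Big(E_i+E_k-\frac{h'(m_i)-h'(m_k)}{m_i-m_k}\Big)^{-1}.$$

Since $E_1$ has a pole at $m_1=0$, these are holomorphic there when the other variables are generic. This includes the case $i=k=1$. The function $H^\vee_{g,n}$ is a finite sum of products of vertices and propagators. Hence $\eta'_{g,n}$ is holomorphic at $z=\infty$.

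We have shown that $\eta'_{g,n}$ has poles only at the zeros of $dy$, where the loop equations hold. It is the sum of its principal parts, so it satisfies $\mathrm{TR}(y,x)$. Thus $\eta'=\eta$.

**Proof of C(2).** For odd $P$ we have $y=Y$. Combine C(1) with A(b).

**Proof of C(3).** Replace $P$ by $P+p_1m$. By Lemma 5, for each small $p_1\ne0$ the curve is regular for generic $t'$. So we can approach $(0,t)$ through regular points $(p_1,t')$.

By (10), the perturbed $y$ has no pole at $0$, and its pole orders at $\pm\varepsilon_a$ are unchanged. Its critical points therefore move continuously, and no new ones appear. Hence the hypotheses of Theorem C persist, and $\eta$ converges.

By C(1), (D1) and Theorem A, the claimed formulas hold at the regular points. The finite expression (6) is continuous in its data at generic $z_i$, so both successive duals converge. The residues at $\varepsilon_a$ can be computed on fixed small circles, so they converge as well. ∎

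**Proof of Corollary D.** In each case $\varpi$ is obtained from a rational system $\omega$ by (6), so it is rational.

Let $q$ be a zero of $dY$ as in the statement. The system $\omega$ is regular at $q$. In Theorems A and B this follows from (3). In C(3) it follows from (D2) if $dy(q)\ne0$, and from (D3) otherwise.

Now (D1) and (D3), with the two functions exchanged, give the loop equations for $\varpi$ at $q$. In Theorem B they first appear with the $(0,1)$ form $\hat x\,dY$. Since $\hat x=x+2Y/\lambda$, they are equivalent to those with $x\,dY$. ∎
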